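\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Pro{{\mathbb{P}}}
\def\E{{\mathbb{E}}}
\def\R{{\mathbb{R}}}
\def\e{{\varepsilon}}
\def\dist{{\textnormal{dist}}}
\def\Gr{{\mathcal{G}}}
\def\C{{\mathcal{C}}}
\def\M{{\mathcal{M}}}

\begin{document}

\title{A short proof of exit time and exit shape asymptotics for systems of stochastic reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Salins and Spiliopoulos on the time that a stochastic reaction-diffusion system with small multiplicative noise needs to leave a full domain of attraction. The same argument gives their large deviations lower bound for the exit shape and their description of the most probable exit shapes. We show that their upper bound for the exit shape is false as stated, and prove a corrected one. The proofs rest on one inequality for the expected number of visits to a set, together with loop erasure. They need no transition asymptotics for an embedded Markov chain, no time reversal, and no exit theory for uniformly attracted domains.
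\end{abstract}

\section{Introduction}

This paper concerns the solution $X^\e_x=(u_1^\e,\dots,u_r^\e)$ of the system
\begin{equation}\label{eq:spde}
\begin{cases}
\dfrac{\partial u_i^\e}{\partial t}=\mathcal A_iu_i^\e+f_i(X^\e_x)+\sqrt\e\displaystyle\sum_{j=1}^r g_{ij}(X^\e_x)\dfrac{\partial w_j}{\partial t},\qquad \xi\in[0,L],\\[2mm]
X^\e_x(0,\xi)=x(\xi),\qquad X^\e_x(t,0)=X^\e_x(t,L)=0.
\end{cases}
\end{equation}
The $\mathcal A_i$ are elliptic operators, $f$ is superlinearly dissipative, $g$ is non-degenerate, and the $\partial w_j/\partial t$ are independent space-time white noises. The state space is $E=C_0([0,L]:\R^r)$. Given an asymptotically stable equilibrium $x_*$ of the unperturbed system, put
\[
D=\{x\in E: X^0_x(t)\to x_*\text{ as }t\to\infty\},\qquad \tau=\inf\{t\ge0: X^\e_x(t)\notin D\}.
\]
The set $D$ may be unbounded. Its boundary is invariant and may carry saddles and cycles, so the attraction to $x_*$ is not uniform.

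Salins and Spiliopoulos \cite{SS} studied the exit time $\tau$ and the exit shape $X^\e_x(\tau)$ as $\e\to0$. (We use the numbering of the arXiv version.) Our purpose is to reach their results by a shorter route. We prove their exit time theorem, their lower bound for the exit shape, and their identification of the most probable shapes, each at full strength.

Their upper bound for the exit shape cannot be proved as stated. It omits exits that happen before the process first comes near $x_*$, and it fails whenever $\partial D\neq\emptyset$ (Proposition \ref{prop:false}). We prove it with the missing term added. Our version differs in one more respect: the competing paths may lie in $\bar D$, rather than in $D$. We recover the constraint $D$ under an approximation hypothesis, and always for the most probable shapes. We do not prove it in general, and Remark \ref{rem:compare} explains why the argument in \cite{SS} does not either.

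The method is as follows. Let $\Gr_x(U)$ be the expected number of integer times before $\tau$ that the process spends in $U$. At most $T$ integers lie in $[\tau-T,\tau)$, and so
\[
\Gr_x(U)\,\inf_{z\in U}\Pro_z(\text{exit through $\C$ by time $T$})\le T\,\Pro_x(\text{exit through $\C$}).
\]
With $U=E$ this bounds the mean exit time from above. With $U$ a ball around $x_*$ it gives the lower bound for the exit shape. With $U$ a neighborhood of a limit set in $\partial D$, it shows that such a set is visited only subexponentially often. Loops based at these sets can then be erased, and the upper bound for the exit shape becomes a union bound. These steps replace the inner approximations of $D$, the embedded chain and the induction over limit sets in \cite[Sections 5--7]{SS}. One compactness argument, Lemma \ref{lem:close}, replaces the Sobolev regularity theory of the quasipotentials.

Exit problems for small noise go back to Freidlin and Wentzell \cite{FW}. For reaction-diffusion equations see \cite{FJ,Fr,CM,BDS}, and see \cite{BG} for sharp asymptotics in the gradient case. Invariant boundaries in finite dimensions were treated by Day \cite{Day} and by Pardoux and Samegni-Kepgnou \cite{PS}, through reflected processes. The two-term form of our rate function comes from that theory.

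Several ingredients are borrowed. From \cite{SS} we take the setting, the quasipotentials, the use of dissipativity to gain compactness, and the idea of steering onto a nearby controlled path. We do the steering with the usual linear null control, as in \cite{DPZ}. Corollary \ref{cor:V}(c) and Lemma \ref{lem:linger} adapt arguments in \cite[Chapter 6]{FW}, and the counting of returns in Lemma \ref{lem:returns} is standard \cite[Section 5.7]{DZ}. Decompositions at last visits are classical for Markov chains, and Catoni and Cerf \cite{CC} use them for finite chains with rare transitions. Apart from basic parabolic theory and well-posedness, we quote only a Gaussian tail estimate and the finite time large deviations principle (Theorems \ref{thm:tail} and \ref{thm:LDP}). No result proved in \cite{SS} is used.

Sections \ref{S:assum} and \ref{S:mild} set up the equation, and Section \ref{S:main} states the results. Section \ref{S:control} contains the deterministic arguments. The exit time is treated in Section \ref{S:time} and the exit shape in Sections \ref{S:shape} and \ref{S:extra}.

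\section{Assumptions and notation}\label{S:assum}

The space $E$ carries the supremum norm, and $H=L^2([0,L]:\R^r)$. We write $B(Q,\rho)$ for the open $\rho$-neighborhood in $E$ of a point or set $Q$. For non-negative functions of $\e$, the notation $p\preceq q$ means that for every $\gamma>0$ we have $p\le e^{\gamma/\e}q$ for all small $\e$.

Let $\mathcal A_i=a^i\partial_\xi^2+b^i\partial_\xi$, with $a^i\in C^1([0,L])$ strictly positive and $b^i\in C([0,L])$. The Dirichlet realization $A$ of $\mathrm{diag}(\mathcal A_i)$ generates a compact $C_0$ semigroup $S(t)$ on $E$. The convolution
\[
\Lambda h(t)=\int_0^tS(t-s)h(s)\,ds
\]
is a compact operator from $L^2([0,T]:H)$ to $C([0,T]:E)$. Indeed, it maps boundedly into $W^{1,2}([0,T]:H)\cap L^2([0,T]:W^{2,2})$, which in one space dimension embeds in a H\"older space. As in \cite[Appendix A]{SS}, we take $A$ to be dissipative, that is, $|S(t)x|_E\le|x|_E$.

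\begin{assumption}\label{A:f}
The function $f$ is locally Lipschitz, and there are $\lambda,\rho_*,C>0$ such that for $x,h\in\R^r$ with $h\ne0$,
\begin{equation}\label{eq:dissip}
(f(x+h)-f(x))\cdot\frac h{|h|}\le-\lambda|h|^{1+\rho_*}+C(1+|x|^{1+\rho_*}),\qquad |f(x)|\le C(1+|x|^{1+\rho_*}).
\end{equation}
\end{assumption}

\begin{assumption}\label{A:g}
The function $g$ is Lipschitz, and there are $\kappa_0,\kappa_1>0$ with $\kappa_0|h|\le|g(x)h|\le\kappa_1|h|$ for all $x,h\in\R^r$.
\end{assumption}

These assumptions are in force throughout. Put $F(x)(\xi)=f(x(\xi))$ and $[G(x)h](\xi)=g(x(\xi))h(\xi)$.

\begin{remark}
Dissipativity of $A$ follows from the maximum principle when the $\mathcal A_i$ coincide. For distinct $\mathcal A_i$ it holds if $\R^r$ is given the maximum norm. Our proofs apply in that norm too, provided $h/|h|$ in \eqref{eq:dissip} is read as $\mathrm{sign}(h_i)$ times the $i$th unit vector, for each $i$ with $|h_i|=|h|$.
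\end{remark}

\section{The mild solution and its properties}\label{S:mild}

The mild solution of \eqref{eq:spde} satisfies
\[
X^\e_x(t)=S(t)x+\Lambda F(X^\e_x)(t)+\sqrt\e\int_0^tS(t-s)G(X^\e_x(s))\,dw(s).
\]
Existence, uniqueness and the Markov property are known for Lipschitz $f$ \cite{Ce}. They extend to our $f$ by truncation and Lemma \ref{lem:apriori} below. We write $X$ for the process, and $\Pro_x$, $\E_x$ to indicate its initial condition.

A \emph{controlled path} is a function $\varphi\in C([0,T]:E)$, $T\ge0$, such that
\[
\varphi(t)=S(t)\varphi(0)+\Lambda\big(F(\varphi)+G(\varphi)u\big)(t)
\]
for some $u\in L^2([0,T]:H)$. The control $u$ is determined by $\varphi$, and the \emph{action} is $I(\varphi)=\frac12\int_0^T|u|_H^2\,dt$. Action is additive under concatenation. The paths of zero action are the \emph{orbits} $X^0_x$. When convenient, we prolong a controlled path by the orbit of its endpoint.

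The next two lemmas are standard and are proved in Appendix \ref{App}.

\begin{lemma}\label{lem:apriori}
For each $T$ there is $C$ with the following property. If $\varphi,Y\in C([0,T]:E)$, $Y(0)=0$ and $\varphi=S(\cdot)x+\Lambda F(\varphi)+Y$, then
\[
|\varphi(t)|_E\le C\Big(1+\min\{|x|_E,t^{-1/\rho_*}\}+\sup_{s\le T}|Y(s)|_E\Big),\qquad 0<t\le T.
\]
\end{lemma}

\begin{lemma}\label{lem:compact}
Let $T>0$ and let $\varphi_n$ be controlled paths on $[0,T]$ with bounded actions.
\begin{enumerate}[(a)]
\item If $\varphi_n(0)$ converges, then a subsequence of $\varphi_n$ converges uniformly to a controlled path $\varphi$ with $I(\varphi)\le\liminf I(\varphi_n)$.
\item Whatever the initial points are, $\varphi_n(T)$ has a convergent subsequence.
\end{enumerate}
\end{lemma}

In particular, if $\varphi_n(0)\to x$ and $I(\varphi_n)\to0$, then $\varphi_n\to X^0_x$ uniformly on bounded intervals. Orbits thus depend continuously on their initial points. Hence $D$ is open, and $\bar D$, $D^c$ and $\partial D$ are forward invariant.

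\begin{theorem}[{\cite[Theorem 3.2]{CR}}]\label{thm:tail}
There are $c_1,c_2>0$ such that, for every continuous adapted $E$-valued process $\Phi$ and every $R>0$,
\[
\Pro\Big(\sup_{t\le1}\Big|\int_0^tS(t-s)G(\Phi(s))\,dw(s)\Big|_E\ge R\Big)\le c_1e^{-c_2R^2}.
\]
\end{theorem}

\section{Uniform large deviations principle and metastability}\label{S:main}

Let $\Phi_x^T(s)$ be the set of controlled paths on $[0,T]$ that start at $x$ and have action at most $s$.

\begin{theorem}[\cite{CR}, {\cite[Theorem 3.5]{BDS}}]\label{thm:LDP}
For bounded $E_0\subset E$ and $T,\delta,s>0$, with distances taken in $C([0,T]:E)$,
\begin{align}
\inf_{x\in E_0}\ \inf_{\varphi\in\Phi_x^T(s)}\Pro_x(\dist(X,\varphi)<\delta)&\succeq e^{-s/\e},\label{eq:low}\\
\sup_{x\in E_0}\Pro_x\big(\dist(X,\Phi^T_x(s))\ge\delta\big)&\preceq e^{-s/\e}.\label{eq:up}
\end{align}
\end{theorem}

It is enough to know this for Lipschitz $f$. By Lemma \ref{lem:apriori}, changing $f$ outside a large ball affects neither the level sets nor the events involved.

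For $\Omega\subset E$, let $V_\Omega(x,y)$ be the infimum of the actions of the controlled paths from $x$ to $y$ that stay in $\Omega$. It satisfies the triangle inequality. Put $V=V_E$, extend these functions to sets by taking infima, and let
\[
V_0=V(x_*,\partial D).
\]
We suppose that $\partial D\ne\emptyset$, since otherwise $\tau=V_0=\infty$. The hypotheses on $D$ are those of \cite{SS}.

\begin{assumption}\label{A:D}
Every point of $\partial D$ is a limit of points outside $\bar D$, and $V(z,\partial D)>0$ for every $z\notin\bar D$.
\end{assumption}

\begin{theorem}\label{thm:time}
Under Assumption \ref{A:D}, for every $x\in D$ and $\gamma>0$,
\[
\lim_{\e\to0}\e\log\E_x\tau=V_0,\qquad \lim_{\e\to0}\Pro_x(V_0-\gamma<\e\log\tau<V_0+\gamma)=1.
\]
\end{theorem}

This is \cite[Theorem 4.5]{SS}. For the exit shape, call $x$ and $y$ equivalent if $V(x,y)=V(y,x)=0$.

\begin{assumption}\label{A:K}
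There are finitely many equivalence classes $K_1,\dots,K_N$ whose union $K$ contains the $\omega$-limit points of all orbits in $\partial D$.
\end{assumption}

We may assume that each $K_i$ meets $\partial D$, because discarding the others only strengthens the results below. For $x\in D$, $y\in\partial D$ and $\Sigma\in\{D,\bar D\}$, define
\[
\tilde V_D(x,y)=\lim_{\rho\to0}V_{D\cup B(y,\rho)}(x,y),\qquad
\hat V_\Sigma(x,y)=\lim_{\rho\to0}V_{\Sigma\cup B(y,\rho)\cup B(K,\rho)}(x,y).
\]
Then $V\le\hat V_{\bar D}\le\hat V_D\le\tilde V_D$, and $\tilde V_D$, $\hat V_D$ are the quasipotentials of \cite{SS}. The rate functions are
\begin{align*}
\tilde J_x(y)&=\min\{\tilde V_D(x,y),\ \tilde V_D(x_*,y)-V_0\},\\
\hat J^\Sigma_x(y)&=\min\{\hat V_\Sigma(x,y),\ \hat V_\Sigma(x_*,y)-V_0\}.
\end{align*}

\begin{theorem}\label{thm:shape}
Let Assumption \ref{A:D} hold and let $x\in D$. For $y\in\partial D$ and $\delta>0$,
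\begin{equation}\label{eq:shape-low}
\liminf_{\e\to0}\e\log\Pro_x(|X(\tau)-y|_E<\delta)\ge-\tilde J_x(y).
\end{equation}
If Assumption \ref{A:K} also holds, then for every closed $\C\subset\partial D$,
\begin{equation}\label{eq:shape-up}
\limsup_{\e\to0}\e\log\Pro_x(X(\tau)\in\C)\le-\inf_{y\in\C}\hat J^{\bar D}_x(y).
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:limit}
Under Assumptions \ref{A:D} and \ref{A:K}, the set $\M=\{y\in\partial D:V(x_*,y)=V_0\}$ is non-empty and compact, and it equals $\{y\in\partial D:\hat V_D(x_*,y)=V_0\}$. For every $x\in D$, $\dist(X(\tau),\M)\to0$ in $\Pro_x$-probability.
\end{corollary}

\begin{remark}\label{rem:compare}
The bound \eqref{eq:shape-low} contains the lower bound of \cite[Theorem 4.9]{SS}, and Corollary \ref{cor:limit} contains \cite[Corollary 4.10]{SS}. The upper bound stated there is that, for all $x\in D$ and $s,\delta>0$,
\begin{equation}\label{eq:SS}
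\limsup_{\e\to0}\e\log\Pro_x\big(\dist(X(\tau),\hat\Psi(s))\ge\delta\big)\le-s,
\end{equation}
where $\hat\Psi(s)=\{y\in\partial D:\hat V_D(x_*,y)-V_0\le s\}$. Our \eqref{eq:shape-up} gives this with $\{\hat J_x^{\bar D}\le s\}$ in place of $\hat\Psi(s)$.

The dependence on $x$ is necessary, by Proposition \ref{prop:false}. As for the closure, the proof of \cite[Lemma 7.5]{SS} takes a lower bound on the action that is valid for paths in $D$, and applies it to all paths of a level set. The estimate \eqref{eq:up} does not separate paths in $D$ from their uniform limits, so that step needs an approximation property such as Assumption \ref{A:approx}.
\end{remark}

\section{Controllability properties and the quasipotential}\label{S:control}

\subsection{Controllability}

\begin{lemma}\label{lem:merge}
For each $R>0$ there is $C_R$ with the following property. Let $\varphi$ be a controlled path with $|\varphi(0)|_E\le R$ and $I(\varphi)\le R$, and let $h=|x-\varphi(0)|_E\in(0,R]$. Then
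\[
\psi(t)=\varphi(t)+(1-t/h)^+S(t)(x-\varphi(0))
\]
is a controlled path from $x$. It stays within $h$ of $\varphi$, equals $\varphi$ for $t\ge h$, and satisfies $I(\psi)\le I(\varphi)+C_R\sqrt h$.
\end{lemma}

We call this \emph{merging $x$ into $\varphi$}.

\begin{proof}
Let $u$ be the control of $\varphi$. Put $d=x-\varphi(0)$ and $k(t)=h^{-1}\mathbf 1_{\{t<h\}}S(t)d$. Then $\psi-\varphi=S(\cdot)d-\Lambda k$, so $\psi$ is controlled by the function $v$ defined by
\[
G(\psi)(v-u)=(G(\varphi)-G(\psi))u+F(\varphi)-F(\psi)-k.
\]
The right side vanishes for $t\ge h$. For $t<h$, Lemma \ref{lem:apriori} bounds both paths in terms of $R$, and $|k|_E\le1$. Hence $|v-u|_H\le C_R(h|u|_H+h+1)$ there, and $|v-u|_{L^2([0,T]:H)}\le C_R\sqrt h$.
\end{proof}

\begin{lemma}\label{lem:escape}
\begin{enumerate}[(a)]
\item $V(x,\partial D)\le V_0<\infty$ for all $x\in\bar D$.
\item For $y\in\partial D$ and $\delta,\gamma>0$, there is a controlled path in $B(y,\delta)$, of action less than $\gamma$, from $y$ to a point outside $\bar D$.
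\end{enumerate}
\end{lemma}

\begin{proof}
(a) Merging $x_*$ into an orbit in $D^c$ shows that $V_0<\infty$. From $x\in D$, follow the orbit until it is close to $x_*$, and then merge into the constant path $x_*$. This gives $V(x,x_*)=0$. The case $x\in\partial D$ is trivial.

(b) By Assumption \ref{A:D} there are points $z\notin\bar D$ with $h=|z-y|_E$ arbitrarily small, and their orbits never meet $\bar D$. Merge $y$ into $X^0_z$ and stop at time $h$.
\end{proof}

\subsection{Continuity properties of the quasipotential}

\begin{lemma}\label{lem:close}
Let $\varphi_n$ be controlled paths on $[0,T_n]$ with $\varphi_n(0)\to x$ and $I(\varphi_n)\to a<\infty$. Then the sequence $\varphi_n(T_n)$ has a limit point. If $y$ is any such point, and the $\varphi_n$ lie in a set $\Omega$ whose interior contains $x$ and $y$, then $V_\Omega(x,y)\le a$.
\end{lemma}

\begin{proof}
We pass to subsequences freely, beginning with one that realizes $y$ if $y$ is given. By Lemma \ref{lem:compact}(a), the prolonged paths converge uniformly on $[0,1]$. So if $T_n\to0$, then $\varphi_n(T_n)\to x$ and both claims are trivial.

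Otherwise $T_n\ge2h_0$ for some $h_0>0$. By parts (b) and (a) of Lemma \ref{lem:compact}, the final segments of duration $h_0$ converge uniformly to a controlled path $\chi$. Thus $\varphi_n(T_n)$ converges to the endpoint $y$ of $\chi$.

Let $\chi_h$ be the final segment of $\chi$ of duration $h$. For small $h$ it lies in the interior of $\Omega$. Merge $x$ into $\varphi_n|_{[0,T_n-h]}$, and merge $\varphi_n(T_n-h)$ into $\chi_h$. For large $n$, both corrections end in time and take place in the interior of $\Omega$. The concatenation runs from $x$ to $y$ in $\Omega$, so $V_\Omega(x,y)\le a+I(\chi_h)$. Let $h\to0$.
\end{proof}

\begin{corollary}\label{cor:V}
\begin{enumerate}[(a)]
\item $V$ is lower semicontinuous on $E\times E$, and the sets $\{y:V(x,y)\le a\}$ are compact.
\item $V(x,\partial D)>0$ for $x\in D$. In particular $V_0>0$.
\item Each class $K_i$ is compact, and $V_{B(K_i,\rho)}=0$ on $K_i\times K_i$ for every $\rho>0$.
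\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) is Lemma \ref{lem:close} with $\Omega=E$.

For (b), suppose that paths $\varphi_n$ run from $x$ to $\partial D$ with $I(\varphi_n)\to0$. Let $U\subset D$ be a closed ball around $x_*$, and let $w_n$ be the last point of $\varphi_n$ in $U\cup\{x\}$. By (a), we may assume $w_n\to w\in D$. The orbit of $w$ stays in $D$ and is interior to $U$ at some positive time. The parts of $\varphi_n$ after $w_n$ converge to this orbit, so for large $n$ they return to $U$. This contradicts the choice of $w_n$.

For (c), fix $p\in K_i$. By (a), the sets $Q_\gamma=\{z:V(p,z)+V(z,p)\le\gamma\}$ are compact, and they decrease to $K_i$ as $\gamma\downarrow0$. So $K_i$ is compact and $Q_\gamma\subset B(K_i,\rho)$ for small $\gamma$. A path of action at most $\gamma$ between two points of $K_i$ lies in $Q_\gamma$.
\end{proof}

Put $K_0=\{x_*\}$. A \emph{$\rho$-chain in $\Sigma$ from $x$ to $\C$} is a list of controlled paths $\varphi^0,\dots,\varphi^k$ in $\Sigma$, with $k\le N+1$, such that:
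\begin{itemize}
\item $\varphi^0$ starts within $\rho$ of $x$, and $\varphi^k$ ends within $\rho$ of $\C$;
\item for $1\le j\le k$, the end of $\varphi^{j-1}$ and the start of $\varphi^j$ are within $\rho$ of the same $K_i$, $0\le i\le N$.
\end{itemize}
Its action is $\sum_jI(\varphi^j)$.

\begin{lemma}\label{lem:chain}
Let $x\in D$, let $\C\subset\partial D$ be closed, and let $\Sigma\in\{D,\bar D\}$. Suppose there are $\rho_n$-chains in $\Sigma$ from $x$ to $\C$, with $\rho_n\to0$ and actions at most $a+o(1)$. Then $\hat V_\Sigma(x,y)\le a$ for some $y\in\C$.
\end{lemma}

\begin{proof}
Along a subsequence, $k$ and the classes at the junctions are constant. By Corollary \ref{cor:V}(c) and Lemma \ref{lem:close}, we may also assume that the initial point, final point and action of the $j$th path converge to $p_j$, $q_j$ and $a_j$. Then $p_0=x$ and $y:=q_k\in\C$, while $q_{j-1}$ and $p_j$ lie in the same $K_i$.

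For any $\rho>0$, all these points are interior to $\Omega=\Sigma\cup B(y,\rho)\cup B(K,\rho)$. Hence $V_\Omega(p_j,q_j)\le a_j$ and $V_\Omega(q_{j-1},p_j)=0$. Add these up and let $\rho\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:time}: the exit time}\label{S:time}

The letters $m,n,T$ denote integers in this section. For a Borel set $U$, define
\[
\Gr_x(U)=\sum_{n\ge0}\Pro_x(n<\tau,\ X(n)\in U),\qquad \Gr(U)=\sup_{x\in E}\Gr_x(U).
\]

\begin{lemma}\label{lem:green}
For Borel sets $U,\C\subset E$ and $T\ge1$,
\begin{equation}\label{eq:green}
\Gr_x(U)\inf_{z\in U}\Pro_z(\tau\le T,\ X(\tau)\in\C)\le T\,\Pro_x(\tau<\infty,\ X(\tau)\in\C).
\end{equation}
In particular, $\Gr(U)\le T/\inf_{z\in U}\Pro_z(\tau\le T)$.
\end{lemma}

\begin{proof}
By the Markov property, the left side of \eqref{eq:green} is at most $\sum_n\Pro_x(n<\tau\le n+T,\ X(\tau)\in\C)$. At most $T$ of these events occur together.
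\end{proof}

\subsection{Estimates on bounded time intervals}

\begin{lemma}\label{lem:exit}
Let $x\in\bar D$, $y\in\partial D$, $\delta\in(0,\infty]$ and $a>V_{D\cup B(y,\delta)}(x,y)$. There are $T$ and a neighborhood $O$ of $x$ such that
\[
\inf_{z\in O}\Pro_z(\tau\le T,\ X(\tau)\in B(y,\delta))\succeq e^{-a/\e}.
\]
Consequently, if $Q$ is compact and $V(z,\partial D)<a$ for all $z\in Q\cap\bar D$, then for some $T$ and some open $O\supset Q$,
\begin{equation}\label{eq:cover}
\inf_{z\in O}\Pro_z(\tau\le T)\succeq e^{-a/\e}.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:escape}(b), some controlled path $\varphi$ from $x$, of action less than $a$, stays in the open set $D\cup B(y,\delta)$ and ends outside $\bar D$. Every continuous path close enough to $\varphi$ has the last two properties, and therefore leaves $D$ through $B(y,\delta)$. Merge the points $z$ near $x$ into $\varphi$ and apply \eqref{eq:low}.

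For \eqref{eq:cover}, take $\delta=\infty$ and cover $Q$ by finitely many such neighborhoods together with $(\bar D)^c$, on which $\tau=0$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $Q\subset E$ be compact and $\Gamma\subset C([0,T]:E)$ closed. Suppose that every controlled path in $\Gamma$ that starts in $Q$ has action greater than $a$. Then
\[
\sup_{z\in O}\Pro_z(X\in\Gamma)\preceq e^{-a/\e}
\]
for some open $O\supset Q$. If $\Gamma$ contains no orbit starting in $Q$, the hypothesis holds for some $a>0$.
\end{lemma}

\begin{proof}
The case $a\le0$ is trivial. Otherwise, Lemma \ref{lem:compact}(a) gives $\eta>0$ such that $\Phi_z^T(a)$ is at distance at least $\eta$ from $\Gamma$ for all $z\in B(Q,\eta)$. Apply \eqref{eq:up}. The last assertion also follows from Lemma \ref{lem:compact}(a).
\end{proof}

\begin{lemma}\label{lem:tight}
For each $a>0$ there is a compact set $Q_a$ such that $\sup_{z\in E}\Pro_z(X(1)\notin O)\preceq e^{-a/\e}$ for every open $O\supset Q_a$.
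\end{lemma}

\begin{proof}
By Lemma \ref{lem:apriori} and Theorem \ref{thm:tail}, $\sup_z\Pro_z(|X(1/2)|_E>R)\preceq e^{-a/\e}$ for large $R$. Let $Q_a$ be the closure of $\{\varphi(1/2):I(\varphi)\le a\}$, which is compact by Lemma \ref{lem:compact}(b). Restart at time $1/2$ and apply \eqref{eq:up} on the ball of radius $R$.
\end{proof}

\begin{lemma}\label{lem:linger}
Let $Z\subset E$ be closed, and suppose that no orbit is in $Z$ at all integer times. For each $a>0$ there is $T$ such that
\[
\sup_{z\in E}\Pro_z(X(1),\dots,X(T)\in Z)\preceq e^{-a/\e}.
\]
\end{lemma}

\begin{proof}
The open sets $\{z:X^0_z(n)\notin Z\}$ cover the compact set $Q_1$ of Lemma \ref{lem:tight}. So for some $m$, the closed set $\{\varphi:\varphi(0),\dots,\varphi(m)\in Z\}$ contains no orbit starting in $Q_1$. Lemmas \ref{lem:upper} and \ref{lem:tight} give the claim with $T=m+1$ and some $a>0$. Iterate by the Markov property.
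\end{proof}

\subsection{Upper bound of the exit time}

Let $a>V_0$. By Lemma \ref{lem:escape}(a), the bound \eqref{eq:cover} holds for some open $O\supset Q_1$. By Lemma \ref{lem:tight}, $\inf_z\Pro_z(X(1)\in O)\to1$. Therefore $\inf_{z\in E}\Pro_z(\tau\le T+1)\succeq e^{-a/\e}$. Since $a>V_0$ was arbitrary, Lemma \ref{lem:green} gives
\begin{equation}\label{eq:mean}
\sup_x\E_x\tau\le\Gr(E)\preceq e^{V_0/\e}.
\end{equation}
This and Markov's inequality prove both upper bounds in Theorem \ref{thm:time}.

\subsection{Lower bound of the exit time}

Let $U_0=\{z:|z-x_*|_E\le\rho\}$, and let $\nu$ be the number of integers $1\le n<\tau$ with $X(n)\in U_0$. Since $\tau\ge\nu$, the next lemma gives both lower bounds and completes the proof of Theorem \ref{thm:time}.

\begin{lemma}\label{lem:returns}
Let $0<a<V_0$. For all small $\rho$ and all $x\in D$, we have $\Pro_x(\nu\le e^{a/\e})\to0$. In particular $\Gr_x(U_0)\succeq e^{a/\e}$.
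\end{lemma}

\begin{proof}
Fix $a<b<c<V_0$. The set $Q=\{y:V(x_*,y)\le c\}$ is a compact subset of $D$, so its closed $2\eta$-neighborhood $Q'$ lies in $D$ for some $\eta>0$.

Let $\rho\le\eta$ be small. Merging $x_*$ into a path that starts in $U_0$ with action at most $b$ produces a path in $Q$. The original path therefore stays within $\eta$ of $Q$. By \eqref{eq:up}, for every $T$,
\[
\sup_{z\in U_0}\Pro_z(X(t)\notin Q'\text{ for some }t\le T)\preceq e^{-b/\e}.
\]
Choose $T$ by Lemma \ref{lem:linger}, with $Z=Q'\setminus B(x_*,\rho)$ and exponent $b$. Writing $\sigma=\min\{n\ge1:X(n)\in U_0\}$, we obtain $\sup_{z\in U_0}\Pro_z(\tau\le\sigma)\preceq e^{-b/\e}$. The Markov property at the successive visits to $U_0$ now gives
\[
\Pro_x(\nu\le e^{a/\e})\le\Pro_x(\tau\le\sigma)+e^{a/\e}\sup_{z\in U_0}\Pro_z(\tau\le\sigma).
\]
The second term tends to zero because $a<b$. So does the first, because $X$ converges in probability to $X^0_x$ on bounded intervals, by Lemma \ref{lem:upper}.
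\end{proof}

\section{Proof of Theorem \ref{thm:shape}: the exit shape}\label{S:shape}

\subsection{Proof of the upper bound \eqref{eq:shape-up}}\label{SS:up}

For $\rho>0$ let $U_i=\{z:\dist(z,K_i)\le\rho\}$, and let $U=U_0\cup\dots\cup U_N$. By Lemma \ref{lem:compact}(b) and Assumption \ref{A:K}, every orbit in $\bar D$ is interior to $U$ at infinitely many integer times.

We \emph{erase the loops} of a path $\varphi$ on $[0,\theta]$, starting from an integer $n_0$, as follows. Given $n_j$, let $m_j$ be the first integer in $(n_j,\theta)$ at which $\varphi$ is in $U$, say $\varphi(m_j)\in U_i$. Let $n_{j+1}$ be the last integer in $[m_j,\theta)$ at which $\varphi$ is in this $U_i$. If there is no such $m_j$, put $k=j$ and $m_k=\theta$, and stop. No index $i$ is used twice, so $k\le N+1$. The \emph{segments} $\varphi|_{[n_j,m_j]}$ avoid $U$ at their interior integer times.

Suppose that
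\begin{equation}\label{eq:suppose}
\limsup_{\e\to0}\e\log\Pro_x(X(\tau)\in\C)>-s.
\end{equation}
It suffices to find $y\in\C$ with $\hat J_x^{\bar D}(y)\le s$. Fix $\gamma\in(0,1)$ and put $M=s+V_0+2N+1$.

\medskip\noindent\emph{Step 1: visits.} We have $V(z,\partial D)=0$ for $z\in K$. By \eqref{eq:cover} and Lemma \ref{lem:green}, we can fix $\rho\in(0,\gamma)$ so that
\begin{equation}\label{eq:visits}
\Gr(U_i)\preceq e^{\gamma/\e},\qquad 1\le i\le N.
\end{equation}
Choose $T$ by Lemma \ref{lem:linger}, with exponent $M$ and $Z=\bar D\setminus\operatorname{int}U$.

\medskip\noindent\emph{Step 2: crossings.} Let $W$ be one of $\{x\},U_0,\dots,U_N$, and let $W'$ be one of $U_1,\dots,U_N,\C$. Put $\ell(W,W')=\min\{M,V_{\bar D}(W,W')\}$. Let $\Gamma(W')$ be the closed set of paths on $[0,T]$ such that $\varphi(t)\in W'$ and $\varphi([0,t])\subset\bar D$ for some $t$.

Let $Q=Q_M\cup\{x\}$, with $Q_M$ from Lemma \ref{lem:tight}. There is an open $O\supset Q$ such that, for all these pairs,
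\begin{equation}\label{eq:cross}
q(W,W'):=\sup_{z\in W\cap O}\Pro_z(X\in\Gamma(W'))\preceq e^{-(\ell(W,W')-\gamma)/\e}.
\end{equation}
Indeed, Lemma \ref{lem:upper} gives a suitable neighborhood $O'$ of $Q\cap W$ for each pair, and we intersect the open sets $O'\cup W^c$.

\medskip\noindent\emph{Step 3: the union bound.} Consider the event that, for some integer $n<\tau$, either $X(n+1)\notin O$ or $X(n+1),\dots,X(n+T)\in Z$. By the Markov property and \eqref{eq:mean}, its probability is $\preceq e^{(V_0-M)/\e}$. This is negligible in \eqref{eq:suppose}, so we discard the event.

Now let $X(\tau)\in\C$. If $X$ is in $U_0$ at some integer time before $\tau$, let $n_0$ be the last such time and put $W_0=U_0$. Otherwise put $n_0=0$ and $W_0=\{x\}$. Erase the loops of $X$ on $[0,\tau]$, starting from $n_0$. This selects sets $W_1,\dots,W_k$ among $U_1,\dots,U_N$, with $k\le N$. Put $W_{k+1}=\C$. For each $j$,
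\[
X(n_j)\in W_j\cap O,\qquad X(m_j)\in W_{j+1},\qquad m_j\le n_j+T,
\]
and $m_j\le n_{j+1}<\tau$ for $j<k$.

Fix the list $(W_j)$. Forget that the $n_j$ are last visits, and bound the probability of the list by the expected number of tuples $(n_0,\dots,n_k)$ with the displayed properties. For fixed $n_j$, the time $m_j$ is a stopping time. By the Markov property at $m_{k-1}$ and at $n_k$, the sum over $n_k$ contributes at most $\Gr(W_k)\,q(W_k,W_{k+1})$. Summing next over $n_{k-1}$, and so on, we get the bound
\begin{equation}\label{eq:product}
\prod_{j=0}^k\Gr(W_j)\,q(W_j,W_{j+1}),
\end{equation}
where the factor $\Gr(W_0)$ is absent in the case $W_0=\{x\}$.

\medskip\noindent\emph{Step 4: conclusion.} There are finitely many lists. By \eqref{eq:suppose} and the bounds \eqref{eq:mean}, \eqref{eq:visits}, \eqref{eq:cross} and \eqref{eq:product}, one of them satisfies
\[
\sum_{j=0}^k\ell(W_j,W_{j+1})<s+V_0\mathbf 1_{\{W_0=U_0\}}+(2N+1)\gamma\le M.
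\]
The truncation at $M$ is thus inactive. So there is a $\gamma$-chain in $\bar D$ to $\C$, either from $x$ with action at most $s+O(\gamma)$, or from $x_*$ with action at most $s+V_0+O(\gamma)$. One of the two cases occurs along a sequence $\gamma\to0$. Lemma \ref{lem:chain} then gives $y\in\C$ with $\hat J_x^{\bar D}(y)\le s$. \qed

\subsection{Proof of the lower bound \eqref{eq:shape-low}}

Since $V_{D\cup B(y,\delta)}(\cdot,y)\le\tilde V_D(\cdot,y)$, Lemma \ref{lem:exit} gives the lower bound $-\tilde V_D(x,y)$ directly.

For the other term, let $b>\tilde V_D(x_*,y)$ and $0<a<V_0$. Apply Lemma \ref{lem:exit} at $x_*$ with exponent $b$. Take $\rho$ so small that $U_0\subset O$ and Lemma \ref{lem:returns} applies. By \eqref{eq:green},
\[
\Pro_x(X(\tau)\in B(y,\delta))\ge\frac{\Gr_x(U_0)}T\inf_{z\in U_0}\Pro_z(\tau\le T,\ X(\tau)\in B(y,\delta))\succeq e^{(a-b)/\e}.
\]
Let $a\uparrow V_0$ and $b\downarrow\tilde V_D(x_*,y)$. \qed

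\subsection{Proof of Corollary \ref{cor:limit}}

By Corollary \ref{cor:V}(a), $\M$ is non-empty and compact. By Corollary \ref{cor:V}(a) and (b), the function
\[
\hat J_x^{\bar D}(y)\ge\min\{V(x,\partial D),\ V(x_*,y)-V_0\}
\]
has a positive infimum on every closed subset of $\partial D\setminus\M$. The convergence in probability therefore follows from \eqref{eq:shape-up}. Since $\hat V_D\ge V$, it remains to show that $\hat V_D(x_*,y)\le V_0$ for $y\in\M$.

Take paths $\varphi_n$ from $x_*$ to $y$ with $I(\varphi_n)\to V_0$, and let $t_n$ be the first time at which $\varphi_n$ meets $\partial D$. The action spent after $t_n$ tends to zero. Fix $\rho$ and erase the loops of $\varphi_n(t_n+\cdot)$, starting from time $0$. By Corollary \ref{cor:V}(a), along a subsequence the number of segments is constant, and the initial point of each segment converges to a point $w$ with $V(w,y)=0$. Assumption \ref{A:D} forces $w\in\bar D$.

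The prolonged segment converges to the orbit of $w$, which is interior to $U$ at some integer time $m\ge1$. So for large $n$ the segment has duration at most $m$. It is then within $\rho$ of the orbit of any point of $D$ close enough to $w$, and such an orbit stays in $D$.

Replace each segment by such a piece of orbit. For the first one, use the orbit of $\varphi_n(t_n')$ with $t_n'$ slightly less than $t_n$, and precede it by $\varphi_n|_{[0,t_n']}$. The result is a $2\rho$-chain in $D$ from $x_*$ to $\{y\}$, of action at most $I(\varphi_n)$. Since $\rho$ was arbitrary, Lemma \ref{lem:chain} completes the proof. \qed

\section{The exit shape upper bound under extra assumptions}\label{S:extra}

We first show that \eqref{eq:SS} cannot hold for all initial conditions.

\begin{proposition}\label{prop:false}
Under Assumptions \ref{A:D} and \ref{A:K}, for every $s>0$ there are $x\in D$ and $\delta>0$ for which \eqref{eq:SS} fails.
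\end{proposition}

\begin{proof}
The set $\hat\Psi(s)$ lies in the compact set $Q=\{y:V(x_*,y)\le V_0+s\}$. The complement of a compact set in an infinite dimensional Banach space is connected, whereas $\partial D$ separates the non-empty sets $D$ and $(\bar D)^c$. So $\partial D$ is not compact, and some $y\in\partial D$ has $\dist(y,Q)=2\delta>0$. Lemma \ref{lem:exit}, applied at $y$ itself, gives $\Pro_x(X(\tau)\in B(y,\delta))\succeq e^{-s/(2\e)}$ for all $x\in D$ near $y$.
\end{proof}

The following hypothesis removes the difference between the constraints $\bar D$ and $D$.

\begin{assumption}\label{A:approx}
Every controlled path $\varphi$ in $\bar D$ is a uniform limit of controlled paths $\varphi_n$ in $D$ with $I(\varphi_n)\to I(\varphi)$.
\end{assumption}

It holds, for example, if some $e$ in the domain of $A$ satisfies $\bar D+\theta e\subset D$ for all small $\theta>0$. In that case $\psi=\varphi+\theta e$ is controlled by the function $v$ with $G(\psi)v=G(\varphi)u+F(\varphi)-F(\psi)-\theta Ae$, and $v\to u$ as $\theta\to0$.

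\begin{proposition}
Under Assumptions \ref{A:D}, \ref{A:K} and \ref{A:approx}, the bound \eqref{eq:shape-up} holds with $\hat J_x^D$ in place of $\hat J_x^{\bar D}$. In particular, \eqref{eq:SS} holds whenever $V(x_*,x)<V_0$, and it holds for every $x\in D$ when $s<V(x,\partial D)$.
\end{proposition}

\begin{proof}
In Step 4 of Section \ref{SS:up}, replace each path of the chain by an approximation in $D$, and use Lemma \ref{lem:chain} with $\Sigma=D$. This proves the first claim.

If $V(x_*,x)<V_0$, then nearly optimal paths from $x_*$ to $x$ stay in $D$, so $\hat V_D(x_*,y)\le V_0+\hat V_D(x,y)$. If $s<V(x,\partial D)$, then $\hat V_D(x,y)>s$ on $\partial D$. In both cases $\{\hat J_x^D\le s\}=\hat\Psi(s)$.
\end{proof}

We do not know whether the first claim of this proposition is true without Assumption \ref{A:approx}.

\appendix

\section{Proof of Lemmas \ref{lem:apriori} and \ref{lem:compact}}\label{App}

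\begin{proof}[Proof of Lemma \ref{lem:apriori}]
Subtracting $f(0)$ from $f$ and adding $\Lambda f(0)$ to $Y$, we may assume that $F$ maps $E$ into $E$. Put $v=\varphi-Y$ and $\mu=\sup_{s\le T}|Y(s)|_E$. As $h\downarrow0$,
\[
v(t+h)=S(h)\big[v(t)+hF(\varphi(t))\big]+o(h).
\]
Since $S(h)$ is a contraction, at times when $v\ne0$ the upper right derivative of $|v|_E$ is at most
\[
\max_{\xi:\,|v(\xi)|=|v|_E}f\big(v(\xi)+Y(\xi)\big)\cdot\frac{v(\xi)}{|v(\xi)|}\le-\lambda|v|_E^{1+\rho_*}+C(1+\mu^{1+\rho_*}),
\]
by \eqref{eq:dissip}. For a suitable $C'$, this is at most $-\frac\lambda2|v|_E^{1+\rho_*}$ whenever $|v|_E\ge C'(1+\mu)$. Comparison with the equation $z'=-\frac\lambda2z^{1+\rho_*}$ gives
\[
|v(t)|_E\le\max\Big\{C'(1+\mu),\ \min\big\{|x|_E,(\lambda\rho_*t/2)^{-1/\rho_*}\big\}\Big\}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:compact}]
Let $u_n$ be the controls. The functions $Y_n=\Lambda(G(\varphi_n)u_n)$ are uniformly bounded.

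(a) By Lemma \ref{lem:apriori}, the $\varphi_n$ are uniformly bounded. Hence $h_n=F(\varphi_n)+G(\varphi_n)u_n$ is bounded in $L^2([0,T]:H)$, and $\varphi_n=S(\cdot)\varphi_n(0)+\Lambda h_n$ is relatively compact. Choose a subsequence along which $I(\varphi_n)$ tends to its lower limit, $\varphi_n\to\varphi$ uniformly, and $u_n\rightharpoonup u$. Then $h_n\rightharpoonup F(\varphi)+G(\varphi)u$, so $\varphi$ is controlled by $u$. Weak lower semicontinuity of the norm gives the bound on $I(\varphi)$.

(b) By Lemma \ref{lem:apriori}, the $\varphi_n$ are uniformly bounded on $[T/2,T]$. Write the equation for $\varphi_n(T)$ starting from time $T/2$, and use the compactness of $S(T/2)$ and of $\Lambda$.
\end{proof}

\end{document}
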